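\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ext}{\mathfrak{e}}
\newcommand{\gM}{\mathfrak{M}^c_{+,0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A Bochner formula and extremal Sasaki metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian, Sasaki-extremal, Lichnerowicz obstruction}
\subjclass{53C25}

\begin{abstract}
Boyer and van Coevering used relative K-stability to find infinite families of Sasaki cones of dimension greater than one with no extremal metric. We prove their theorem by integration by parts, applied to a holomorphic section of a fractional power of the transverse anticanonical bundle. The argument treats all Reeb vector fields at once, regular or not, and includes the borderline case of the Lichnerowicz inequality. It requires no knowledge of the Sasaki cone or of the automorphism group.
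\end{abstract}

\maketitle

\section{Introduction}

A Sasaki metric is extremal, in the sense of Boyer, Galicki and Simanca \cite{BGS}, when its transverse K\"ahler metric is extremal. The Reeb vector field can be moved in the Sasaki cone $\gt^+$, and the Reeb fields that carry an extremal metric form the \emph{extremal set} $\ext\subset\gt^+$. Gauntlett, Martelli, Sparks and Yau \cite{GMSY} observed that the eigenvalue estimate of Lichnerowicz rules out a Sasaki-Einstein metric when the cone has a holomorphic function of small charge. That estimate needs a lower bound on the Ricci curvature, which extremality does not provide.

The obstruction was extended by way of algebraic stability. Ross and Thomas \cite{RT} recovered it for Fano orbifolds from slope stability. Collins and Sz\'ekelyhidi \cite{CS} carried Donaldson's lower bound for the Calabi functional \cite{Do} over to irregular Sasakian structures. Boyer and van Coevering \cite{BvC} combined this with relative K-stability \cite{Sz} and computed the relative Donaldson-Futaki invariant of a deformation to the normal cone. This gave the first Sasaki cones of dimension greater than one with $\ext=\emptyset$. For the later theory, based on weighted K-stability, see \cite{ACL,JP}.

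We give a direct proof that uses no stability. A holomorphic function whose weight is $\kappa$ times that of a holomorphic volume form is a section $s$ of $K^{-\kappa}$, where $K$ is the transverse canonical bundle. We measure $s$ in the norm induced on $K^{-\kappa}$ by the unknown metric itself. When $\kappa$ is small, the curvature term in the Bochner formula for $s$ then has a sign for every metric, and the one remaining term vanishes if the metric is extremal. This yields Theorem \ref{whp} below, which contains the obstruction for weighted homogeneous polynomials in \cite{BvC}, and from it the main theorem of that paper. We write $\gM(M)$ for the moduli space of positive Sasaki classes on $M$ with $c_1(\cD)=0$.

\begin{thm}[{\cite[Theorem 1]{BvC}}]\label{main}
Let $M$ be one of the following:
\begin{itemize}
\item $S^{2r}\times S^{2r+1}$, or its connected sum with the Kervaire sphere, $r\geq1$;
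\item the unit tangent bundle of $S^{2r+1}$, $r\geq 2$;
\item a homotopy sphere of odd dimension at least $7$ that bounds a parallelizable manifold;
\item $\#k(S^2\times S^3)$, $k\geq0$, where $k=0$ means $S^5$.
\end{itemize}
Then $\gM(M)$ has a countably infinite family of distinct components, represented by links whose Sasaki cones have dimension greater than one and satisfy $\ext=\emptyset$. These links have isomorphic transverse holomorphic structures, in the sense that their quotients by the standard circle actions are isomorphic varieties.
\end{thm}

As in \cite{BvC}, the assertions on dimension and on extremal metrics concern the Sasaki cones of these links; degenerations of the complex structure of the affine cone are not considered. The general theorem of \cite{BvC} on relative K-semistability is neither used nor reproved. We quote the diffeomorphism types of the links and a contact invariant that separates them.

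The commutation rules behind our formula are classical, and related Weitzenb\"ock formulas for holomorphic spinors and K\"ahlerian gradients are in \cite{Ki,Ho}. The threshold for $\kappa$ is that of the index bound of Kobayashi and Ochiai \cite{KO}. Our contribution is the choice of norm and the way it combines with extremality.

\section{Background}

We refer to \cite{BG} for Sasakian geometry. Let $M$ be a compact connected Sasakian manifold of dimension $2m+1\geq3$, with contact form $\eta$, contact bundle $\cD$ and Reeb field $\xi$. Its cone $C(M)$ is a complex manifold of dimension $m+1$. We use holomorphic coordinates $x^0,\dots,x^m$ on $C(M)$ in which $\xi^{1,0}=\p/\p x^0$. Then $x^1,\dots,x^m$ are transverse holomorphic coordinates on $M$. The transverse K\"ahler metric $g_{i\bar j}$ has Ricci tensor and scalar curvature
\[
R_{i\bar j}=-\p_i\p_{\bar j}\log\det g,\qquad S=g^{i\bar j}R_{i\bar j}.
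\]
In Sections 2 to 4, indices run from $1$ to $m$, subscripts on functions and sections denote transverse covariant derivatives, and repeated lower indices are contracted with the metric. The Sasaki metric is \emph{extremal} if $S_{ij}=0$.

Integrals are taken over $M$ against $\eta\wedge(d\eta)^m$. The transverse divergence of a basic vector field has integral zero, so basic tensors can be integrated by parts as on a compact K\"ahler manifold.

Let $T$ be a maximal torus in the compact automorphism group of the given Sasakian structure, with Lie algebra $\gt$. It acts holomorphically on $C(M)$, and $\xi\in\gt$ because $\xi$ is central. A holomorphic function or form $\sigma$ on $C(M)$ has \emph{weight} $\alpha\in\gt^*$ if $\cL_V\sigma=\sqrt{-1}\,\alpha(V)\sigma$ for all $V\in\gt$. The following fact is standard \cite{BGS}.

\begin{lem}\label{killing}
Let $\psi$ be a real $T$-invariant function on $M$ with $\psi_{ij}=0$. Then there is $V\in\gt$ whose transverse $(1,0)$-part is a nonzero constant times $g^{j\bar k}\psi_{\bar k}\p_j$.
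\end{lem}

\begin{proof}
Define $V$ by $\eta(V)=\psi$ and $\iota_Vd\eta=-d\psi$. It preserves $\eta$, and its transverse $(1,0)$-part has the stated form. This part is holomorphic since $\psi_{\bar i\bar j}=0$, so $V$ preserves the Sasakian structure. It commutes with $T$, which is maximal, so $V\in\gt$.
\end{proof}

\section{A Bochner Formula}\label{sec:bochner}

Suppose that $\Omega$ is a nowhere vanishing holomorphic $(m+1)$-form on $C(M)$ of weight $\gamma$, and that $f$ is a holomorphic function of weight $\kappa\gamma$, where $\kappa>0$. Locally, write
\[
\Omega=G\,dx^0\wedge\dots\wedge dx^m,\qquad F=fG^{-\kappa}.
\]
The condition on the weights, applied to $\xi$, says that $F$ is independent of $x^0$. A change of coordinates multiplies $F$ by the $\kappa$-th power of the transverse Jacobian. Hence
\[
s=F\,(\p_1\wedge\dots\wedge\p_m)^{\kappa}
\]
is a local holomorphic section of $K^{-\kappa}$, well defined up to a constant of modulus one. This constant cancels in every expression that is linear in both $s$ and $\bar s$, so $K^{-\kappa}$ need not exist globally. In particular
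\[
\varphi=|s|^2=|F|^2(\det g)^\kappa
\]
is a smooth $T$-invariant function on $M$, with the same zeros as $f$. We differentiate $s$ with the Chern connection of this norm. Thus $s_i$ has coefficient $\p_iF+\kappa F\,\p_i\log\det g$, and
\begin{equation}\label{curv}
\nabla_{\bar j}s=0,\qquad \nabla_{\bar j}s_i=-\kappa R_{i\bar j}\,s .
\end{equation}

\begin{prop}\label{bochner}
With $|\Ric|^2=R_{i\bar j}R_{j\bar i}$, we have
\begin{equation}\label{B}
\int|s_{ij}|^2+\kappa\int\bigl((1-\kappa)|\Ric|^2-\kappa S^2\bigr)\varphi
=(1-\kappa)\int S_{\bar j}\,\varphi_j .
\end{equation}
\end{prop}

\begin{proof}
The Ricci identity for a $(1,0)$-form with values in $K^{-\kappa}$ gives
\[
\nabla_{\bar j}\nabla_js_i=\nabla_j\nabla_{\bar j}s_i+R_{i\bar j}s_j-\kappa Ss_i .
\]
By \eqref{curv} and the Bianchi identity $\nabla_jR_{i\bar j}=S_i$, this becomes
\[
\nabla_{\bar j}s_{ij}=(1-\kappa)R_{i\bar j}s_j-\kappa\nabla_i(Ss).
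\]
Multiply by $-\ol{s_i}$ and integrate by parts. Since $\nabla_i\ol{s_i}=-\kappa S\bar s$, we get
\begin{equation}\label{first}
\int|s_{ij}|^2=-(1-\kappa)\int R_{i\bar j}s_j\ol{s_i}+\kappa^2\int S^2\varphi .
\end{equation}
Next, \eqref{curv} gives $\varphi_{j\bar i}=s_j\ol{s_i}-\kappa R_{j\bar i}\varphi$. Contract with $R_{i\bar j}$, integrate by parts, and use the Bianchi identity again:
\[
\int R_{i\bar j}s_j\ol{s_i}=\kappa\int|\Ric|^2\varphi-\int S_{\bar j}\,\varphi_j .
\]
Substituting this in \eqref{first} proves \eqref{B}.
\end{proof}

\section{The Lichnerowicz Obstruction for Extremal Metrics}

We keep the notation of Section \ref{sec:bochner}. So far the condition on the weights has been differentiated only along $\xi$. The rest of $\gt$ controls the right side of \eqref{B}.

\begin{lem}\label{orth}
If $\psi$ is a real $T$-invariant function with $\psi_{ij}=0$, then $\int\psi_{\bar j}\,\varphi_j=0$.
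\end{lem}

\begin{proof}
Take $V\in\gt$ from Lemma \ref{killing} and write $V^{1,0}=V^0\p_0+V^j\p_j$. The coefficients are independent of $x^0$, since $V$ commutes with $\xi$. The weights of $f$ and $\Omega$ give
\[
Vf=\sqrt{-1}\,\kappa\gamma(V)f,\qquad VG+G\,\p_jV^j=\sqrt{-1}\,\gamma(V)G .
\]
Hence $V^j\p_jF=\kappa F\,\p_jV^j$, and so
\[
V^j\varphi_j=\kappa\varphi\,(\p_jV^j+V^j\p_j\log\det g)=\kappa\varphi\,\nabla_jV^j .
\]
Therefore $(1+\kappa)V^j\varphi_j=\kappa\nabla_j(\varphi V^j)$, which has integral zero.
\end{proof}

\begin{thm}\label{obs}
Let $\Omega$ be a nowhere vanishing holomorphic $(m+1)$-form on $C(M)$ of weight $\gamma$. Let $f\not\equiv0$ be a holomorphic function of weight $\kappa\gamma$ that vanishes somewhere. If $0<\kappa\leq 1/(m+1)$, then the Sasaki metric is not extremal.
\end{thm}

\begin{proof}
Suppose it is extremal. Lemma \ref{orth} with $\psi=S$ shows that the right side of \eqref{B} is zero. On the left, $S^2\leq m|\Ric|^2$ and $\kappa m\leq1-\kappa$, so both integrands are nonnegative. Hence $s_{ij}=0$, and $\varphi_{ij}=s_{ij}\bar s=0$. Now Lemma \ref{orth} applies with $\psi=\varphi$ and gives $\int|\p\varphi|^2=0$. Thus $\varphi$ is constant. But $\varphi$ has a zero and is not identically zero.
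\end{proof}

\begin{rem}
In the normalization $\gamma(\xi)=m+1$ of \cite{GMSY}, the charge of $f$ is $\lambda=(m+1)\kappa$. The hypothesis says that $0<\lambda\leq1$ and that the weight of $f$ vanishes on $\ker\gamma$. For $\lambda<1$ this is the condition that \cite{BvC} derives from the relative Donaldson-Futaki invariant.
\end{rem}

\section{Applications to Links of Hypersurface Singularities}

Let $P(z_0,\dots,z_n)$, $n\geq3$, be a weighted homogeneous polynomial with positive weights $w_0,\dots,w_n$ and degree $d$. Assume that $P$ has no linear terms and has an isolated singularity at the origin. Put
\[
Y=\{P=0\},\qquad I=w_0+\dots+w_n-d .
\]
A Sasakian structure \emph{has cone $Y$} if $C(M)$ is biholomorphic to $Y\setminus\{0\}$, with the vertex corresponding to the origin. This holds for every structure in every Sasaki class of the Sasaki cone of the link. Indeed, the link is simply connected, so two contact forms in one class differ by $d^cu+dv$ with $u,v$ basic, and such a change preserves the complex cone up to isomorphism.

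\begin{thm}\label{whp}
Suppose that $z_0$ does not occur in the quadratic part of $P$, and that $I\geq nw_0$. Then no Sasakian structure with cone $Y$ is extremal. In particular, the link of $P$ has $\ext=\emptyset$.
\end{thm}

The polynomials in \cite{BvC} are $P'(z_0,\dots,z_k)+z_{k+1}^2+\dots+z_n^2$, where $n-k\geq2$ and $2w_j<d$ for $j\leq k$. Such a $P'$ has no quadratic terms. The hypothesis made there,
\[
\sum_{j=0}^kw_j-nw_0+\frac d2(n-k-2)\geq0,
\]
is $I\geq nw_0$, and it forces $n\geq3$. So Theorem \ref{whp} covers all of these cases.

\begin{proof}
Let $T$ be a maximal torus of automorphisms of a Sasakian structure with cone $Y$. Here $m+1=n$, so it suffices to find $f$ and $\Omega$ as in Theorem \ref{obs} with $\kappa=w_0/I$. We obtain them by averaging $z_0$ and the residue $\Omega_0$ of $dz_0\wedge\dots\wedge dz_n/P$ over $T$.

Since $Y$ is normal, every holomorphic function $h$ on $Y\setminus\{0\}$ is the restriction of an entire function. Since $P$ vanishes to second order, the linear functionals
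\[
\ell(h)=\frac{\p h}{\p z_0}(0),\qquad \varepsilon(h\Omega_0)=h(0)
\]
do not depend on the extension. They are continuous by the open mapping theorem.

For $V\in\gt$, extend the functions $Vz_j$ to obtain a holomorphic vector field $W$ on $\C^{n+1}$ tangent to $Y$. Then $WP=d\cdot aP$ for an entire function $a$. So $W-aE$ annihilates $P$, where $E=\sum w_jz_j\,\p/\p z_j$. The derivatives $P_k=\p P/\p z_k$ form a regular sequence at the origin, so all their relations are Koszul relations. Near the origin this gives the standard expression
\[
W=aE+\sum_{j,k}a_{jk}P_k\frac{\p}{\p z_j},\qquad a_{jk}=-a_{kj}.
\]
We have $P_k(0)=0$, and $\ell(P_k)=0$ by the hypothesis on $z_0$. The divergence of the double sum is $\sum(\p a_{jk}/\p z_j)P_k$, which vanishes at the origin. Since $\cL_V\Omega_0=(\operatorname{div}W-d\cdot a)\Omega_0$, it follows that for all $h$
\[
(Vh)(0)=0,\quad \ell(Vh)=w_0\,a(0)\,\ell(h),\quad
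\varepsilon\bigl(\cL_V(h\Omega_0)\bigr)=I\,a(0)\,\varepsilon(h\Omega_0).
\]
Integrate these equations along one-parameter subgroups. We find that $T$ preserves evaluation at the origin, and that
\[
\ell\circ t^*=\chi_1(t)\,\ell,\qquad \varepsilon\circ t^*=\chi_2(t)\,\varepsilon\qquad(t\in T)
\]
for characters $\chi_1,\chi_2$ of $T$ with $d\chi_1=(w_0/I)\,d\chi_2$. Using Haar measure of mass one, set
\[
f=\int_T\chi_1(t)^{-1}\,t^*z_0\,dt,\qquad \Omega=\int_T\chi_2(t)^{-1}\,t^*\Omega_0\,dt .
\]
The weight of $f$ is $w_0/I$ times that of $\Omega$, and $f(0)=0$, $\ell(f)=1$, $\varepsilon(\Omega)=1$. Thus $f\not\equiv0$, and $f$ has zeros on $Y\setminus\{0\}$ because $\dim Y\geq2$. The form $\Omega$ has no zeros near the origin. It is holomorphic and an eigenform for $\xi$, so its zero set is invariant under the dilations of the cone. Hence it has no zeros at all, and Theorem \ref{obs} applies.
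\end{proof}

\section{Explicit Examples}

Write $L(a_0,\dots,a_n)$ for the link of $z_0^{a_0}+\dots+z_n^{a_n}$, and take $d=\operatorname{lcm}(a_j)$. We use the four families in Table \ref{tab}, with $n$ and $c\geq1$ fixed and $b\geq5$ varying.

\begin{table}[ht]
\small
$\begin{array}{|c|c|c|c|c|c|}
\hline
 & (a_0,\dots,a_n) & \text{conditions} & \text{weights} & I & N\\ \hline
\mathrm A & (b,2,\dots,2) & n\geq5 \text{ odd},\ b\text{ odd} & (2,b,\dots,b) & (n-2)b+2 & (n-1)b+1\\
\mathrm B & (2b,2,\dots,2) & n\geq5\text{ odd} & (1,b,\dots,b) & (n-2)b+1 & (n-1)b+2\\
\mathrm C & (b,3,2,\dots,2) & n\geq4\text{ even},\ 6\mid b+1 & (6,2b,3b,\dots,3b) & (3n-7)b+6 & (3n-5)b+4\\
\mathrm D & (cb,2c,2,2) & n=3,\ b\text{ odd} & (2,b,cb,cb) & b+2 & 2cb+c\\
\hline
\end{array}$
\medskip
\caption{Links with no extremal metric in the Sasaki cone}\label{tab}
\end{table}

Their diffeomorphism types are known; see also \cite{BG}.
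\begin{itemize}
\item Family A gives the standard sphere for $b\equiv\pm1\pmod 8$ and the Kervaire sphere for $b\equiv\pm3\pmod 8$ \cite{Br}. These exhaust the group $bP_{2n}$ of homotopy $(2n-1)$-spheres bounding parallelizable manifolds.
\item Family B gives $S^{n-1}\times S^n$, the unit tangent bundle of $S^n$, and the connected sum of $S^{n-1}\times S^n$ with the Kervaire sphere, for $b\equiv0,1,2\pmod4$ respectively \cite[Proposition 6.1]{DK}.
\item Family C with $b=6k-1$ gives $k$ times a generator of the finite cyclic group $bP_{2n}$ \cite{Br}.
\item Family D gives $\#(c-1)(S^2\times S^3)$, by Smale's classification \cite{Sm}. As the Kervaire $5$-sphere is standard, this includes the case $r=1$ of Theorem \ref{main}.
\end{itemize}
So each manifold in Theorem \ref{main} occurs in one family for infinitely many $b$.

To separate the links we quote the mean Euler characteristic \cite{FSvK}, in the form given in \cite{KvK} and \cite[Section 4]{BMvK}. For an integer $p$, let $L_p$ be the link formed from those exponents $a_j$ that divide $p$; it is empty if there are fewer than two. If $n\geq3$ and $I>0$, then
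\begin{equation}\label{mec}
(-1)^{n+1}\frac{N}{2I},\qquad\text{where}\quad N=\sum_{p=1}^{d}\chi(L_p/S^1),
\end{equation}
is an invariant of the contact structure of $L(a_0,\dots,a_n)$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The Sasaki cones.} In every row of the table $a_0>2$ and $I\geq nw_0$, so $\ext=\emptyset$ by Theorem \ref{whp}. Rotations of $(z_{n-1},z_n)$ and the weighted circle action generate a $2$-torus of automorphisms, so $\dim\gt^+\geq2$. The form $\Omega_0$ shows that $c_1(\cD)=0$, and the standard structure is positive because $I>0$. When $c_1(\cD)=0$, positivity persists under deformation \cite[Section 2]{BMvK}. Each Sasaki cone is connected, so it lies in one component of $\gM(M)$.

\emph{The quotients.} Each polynomial has the form $z_0^{eb}+Q(z_1,\dots,z_n)$, with weights $(w_0,bv_1,\dots,bv_n)$ and $\gcd(w_0,b)=1$. Here $e$, $Q$, $w_0$ and the $v_j$ do not depend on $b$. As in \cite{BGN}, divide first by the $b$-th roots of unity in $\C^*$, which act faithfully on $z_0$ and fix the other variables. With $y=z_0^b$, this identifies $(Y\setminus\{0\})/\C^*$ with the hypersurface $y^e+Q=0$ in $\mathbb P(w_0,v_1,\dots,v_n)$, which is independent of $b$.

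\emph{The components.} By Gray's theorem, the isomorphism class of the contact structure is constant on each component of $\gM(M)$. It remains to show that \eqref{mec} separates the members of each family. We use two values of $\chi$. A smooth quadric in $j$ homogeneous variables has $\chi=j$ for $j$ even and $\chi=j-1$ for $j$ odd. If a link in $j$ variables is a rational homology sphere, its quotient has $\chi=j-1$, by the Gysin sequence.

In families A and B only even $p$ contribute. The $b-1$ even values $p<d$ each give $n-1$. The value $p=d$ gives $n$ in family A, and gives $n+1$ in family B, where the quotient is a quadric.

In family C each of the $3b$ even values of $p$ gives $n-2$, plus $1$ if $3\mid p$, plus $1$ if $b\mid p$; the links containing $z_0$ or $z_1$ here are spheres. The only odd value that contributes is $p=3b$, which gives $1$. The total is $3b(n-2)+b+3+1$.

In family D only even $p$ contribute. For the $cb-1$ even values $p<d$, the quotient is two points or a $2$-sphere, and gives $2$. For $p=d$ the link has $b_2=c-1$, so its quotient has $\chi=c+2$.

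This proves the last column of Table \ref{tab}. In the four rows, $N/I$ is a fractional linear function of $b$ with determinant $n$, $3-n$, $6n-2$ and $3c$ respectively. None of these is zero, so different values of $b$ give different components.
\end{proof}

\end{document}
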